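\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hcentering]{geometry}
\usepackage{enumitem,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The minimal number of periodic solutions for asymptotically linear Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least possible number of nontrivial $T$-periodic solutions of an asymptotically linear Hamiltonian system in $\R^{2N}$, for every $N$ and for all Maslov-type indices and nullities at zero and infinity. In the plane this extends the bound of Gidoni and Margheri to systems that may be resonant at both ends and whose Cauchy problems need not have unique solutions. The proof combines Poincar\'e--Birkhoff theorems with Nielsen fixed point theory. For $N\geq2$ the least number never exceeds two, so the growth with $\abs{i_\infty-i_0}$ suggested by Conley and Zehnder occurs only in the plane.
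\end{abstract}

\section{Introduction}

A Hamiltonian system which twists differently near the origin and near infinity can be studied with variational or with topological tools. The variational theory of Amann, Conley and Zehnder \cite{AZ,CZ} works in every dimension. It gives a nontrivial periodic solution when the two linearizations are nonresonant and their Maslov indices $i_0,i_\infty$ differ. In the plane the Poincar\'e--Birkhoff Theorem gives more, and Conley and Zehnder suggested that $\abs{i_\infty-i_0}$ should measure the number of solutions.

After the work of Margheri, Rebelo and Zanolin \cite{MRZ}, Gidoni and Margheri \cite{GM} confirmed this in the plane. They found $\abs{i_\infty-i_0}$ nontrivial solutions, and one more if $i_0\neq i_\infty$ and $i_0$ is even. A shorter proof is in \cite{Gi}. Their theorem requires nonresonance at both ends and a Lipschitz vector field. Resonance has been considered for second order equations under further conditions \cite{MRT}, and in the search for subharmonics \cite{BM}. Recent results in higher dimension \cite{Ma,Li} also concern subharmonics. For $T$-periodic solutions of $C^2$ systems in $\R^{2N}$, Morse theory gives a second nontrivial solution when both ends are nonresonant and $\abs{i_\infty-i_0}\geq2N$; see \cite{Ch,Lo,DS}.

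In this paper we remove the nonresonance and the Lipschitz assumptions, and we find the optimal bound in every dimension.

\medbreak
We regard $\R^{2N}$ as a product of $N$ planes, on each of which $J$ acts as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and consider
\begin{equation}\label{eq:HS}
\dot z=JD_zH(t,z).
\end{equation}
Our assumptions are the following, where $\A,\B$ are continuous, $T$-periodic and symmetric.
\begin{enumerate}[leftmargin=4em]
\item[(H)] $H$ and $D_zH$ are continuous and $T$-periodic in $t$, and $\abs{D_zH(t,z)}\leq C\abs z$.
\item[(H$_0$)] For each $t$, $D_zH(t,z)=\A(t)z+o(\abs z)$ as $z\to0$.
\item[(H$_\infty$)] $D_zH(t,z)=\B(t)z+o(\abs z)$ as $\abs z\to\infty$, uniformly in $t$.
\end{enumerate}
Let $(i_0,\nu_0)$ and $(i_\infty,\nu_\infty)$ be the Maslov-type index and the nullity of $\A$ and of $\B$. We call these four integers the \emph{index data} of $H$, and we use the intervals of integers
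\[
I_0=[i_0,i_0+\nu_0],\qquad I_\infty=[i_\infty,i_\infty+\nu_\infty].
\]
Nonresonance means that the nullity is zero. A pair $(i,\nu)$ comes from a linear system exactly when $0\leq\nu\leq2N$ and, in case $\nu=2N$, also $i\equiv N\pmod 2$. We call such pairs \emph{admissible}.

For $N=1$ let $d$ be the distance between $I_0$ and $I_\infty$. Put $\mu=0$ if $d=0$, and otherwise
\[
\mu=d+\epsilon_0-\epsilon_\infty .
\]
Here $\epsilon_0=1$ if $\nu_0=0$ and $i_0$ is even, and $\epsilon_\infty=1$ if $\nu_\infty\neq0$ and the endpoint of $I_\infty$ nearest to $I_0$ is even. In the other cases these numbers are $0$.

\begin{thmA}
Let $N=1$ and assume \textup{(H), (H$_0$), (H$_\infty$)}. Then \eqref{eq:HS} has at least $\mu$ nontrivial $T$-periodic solutions. For all admissible index data there is a smooth Hamiltonian with exactly $\mu$ of them.
\end{thmA}

For $\nu_0=\nu_\infty=0$ this is the bound of \cite{GM}, now without uniqueness for the Cauchy problem. Most of the solutions are obtained by approximation from the theorems of \cite{FU,MRZ} and from the degree argument of \cite{GM}. The difficulty is the term $\epsilon_0$. In \cite{GM} it comes from the fact that an isolated fixed point of an area-preserving map has index at most one \cite{Si,PS}. Without uniqueness there is no Poincar\'e map, and two solutions of approximating systems might merge in the limit. We exclude this with the bound of Jiang and Guo \cite{JG} on the index of a Nielsen class. The punctures that isolate the relevant class come from closing up recurrent orbits, an idea taken from Franks \cite{Fr}.

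In higher dimension the answer is very different.

\begin{thmB}
Let $N\geq2$ and fix admissible index data. Consider the Hamiltonians satisfying \textup{(H), (H$_0$), (H$_\infty$)} with these data.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The minimal number of nontrivial $T$-periodic solutions is $1$ if $\nu_0=\nu_\infty=0$ and $i_0\neq i_\infty$, and $0$ otherwise. It is attained with $D_zH$ Lipschitz continuous in $z$, uniformly in $t$.
\item Among $C^2$ Hamiltonians with bounded $D_{zz}H$, the minimal number is
\begin{itemize}
\item $0$, if $\nu_\infty\neq0$ or $i_\infty\in I_0$;
\item $2$, if $\nu_0=\nu_\infty=0$ and either $\abs{i_\infty-i_0}\geq2N$, or $\abs{i_\infty-i_0}=2N-1$ and $i_0\not\equiv N\pmod2$;
\item $1$, in all other cases.
\end{itemize}
It is attained by a smooth Hamiltonian.
\item If $\nu_0=\nu_\infty=0$, some smooth Hamiltonian has exactly two nontrivial $T$-periodic solutions, both nondegenerate.
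\end{enumerate}
\end{thmB}

Thus for $N\geq2$ no lower bound can tend to infinity with $\abs{i_\infty-i_0}$, even for nondegenerate systems. The lower bounds in Theorem B come from classical Morse theory, to which we add only the parity case $\abs{i_\infty-i_0}=2N-1$. The main contribution there is the construction of the examples.

Section \ref{sec:rot} collects the properties of index and rotation that we need. Theorem A is proved in Section \ref{sec:main}, and Theorem B in Section \ref{sec:high}.

\section{Index and rotation for linear and asymptotically linear systems}\label{sec:rot}

We rescale time so that $T=1$, and \emph{periodic} always means $1$-periodic. We normalize $H(t,0)=0$.

\subsection{Linear systems}

Let $\Psi_\A(t)$ be the fundamental matrix of $\dot z=J\A(t)z$. Its nullity is $\nu=\dim\ker(\Psi_\A(1)-\Id)$. We write $I(\A)=[i,i+\nu]$, and use the following standard properties of the index \cite{Abb,Lo}.
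\begin{enumerate}[label=(I\arabic*)]
\item Index and nullity are additive under direct sums. The index is constant along a continuous family with constant nullity.
\item A constant matrix $S$ with norm less than $2\pi$ and $n_+$ positive eigenvalues has $i=n_+-N$ and $\nu=\dim\ker S$.
\item Let $R(t)$ be the clockwise rotation by $2\pi t$ in the first plane, whose variable we call $\zeta$. For $M\in\Z$ put
\[
H^{[M]}(t,z)=\pi M\abs{\zeta}^2+H(t,R(-Mt)z).
\]
The solutions for $H^{[M]}$ are the functions $R(Mt)z(t)$, with $z$ a solution for $H$, and the intervals $I_0,I_\infty$ are shifted by $2M$. Replacing $H$ by $-H(-t,z)$ reverses time and replaces these intervals by $-I_0,-I_\infty$.
\item Each integer in $I(\A)$ is the index of smooth nonresonant matrices arbitrarily close to $\A$. The intervals $I(\A+\lambda\Id)$, $\lambda>0$, cover all integers $\geq\max I(\A)$.
\end{enumerate}
In the plane our index counts clockwise half-turns, while that of \cite{GM} counts counterclockwise ones. Theorems A and B are unaffected by this choice of sign.

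For a path $z\colon[0,1]\to\R^2\setminus\{0\}$, let $\rot z\in\R$ be its number of clockwise turns around the origin. The next lemma is contained in \cite[Lemma 4]{MRZ} and \cite[Section 2.1]{GM}; see also \cite{BM}.

\begin{lemma}\label{lem:linear}
Let $N=1$, and consider the nonzero solutions of $\dot z=J\A(t)z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\min I(\A)>0$, all have $\rot z>0$. If $\max I(\A)<0$, all have $\rot z<0$.
\item If $I(\A)=\{0\}$, all have $\abs{\rot z}<1/2$, and $\det(\Psi_\A(1)-\Id)<0$.
\item If $\max I(\A)=0$, at least one has $\rot z<0$.
\end{enumerate}
\end{lemma}

\subsection{Asymptotically linear systems}

From now on $H$ satisfies (H), (H$_0$), (H$_\infty$). By Gronwall's Lemma all solutions are global and satisfy
\begin{equation}\label{eq:gron}
e^{-C}\abs{z(s)}\leq\abs{z(t)}\leq e^{C}\abs{z(s)}\qquad\text{for }\abs{t-s}\leq1 .
\end{equation}
In particular a nontrivial solution never vanishes.

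\begin{lemma}\label{lem:blow}
Let $H_k$ satisfy \textup{(H)} with a common constant, and let $\abs{D_zH_k-D_zH}\leq\delta_k(t)\abs z$ with $\delta_k\to0$ in $L^1(0,1)$. Let $z_k$ be a nontrivial solution for $H_k$, with $z_k(0)/\abs{z_k(0)}\to u$. If $\abs{z_k(0)}\to0$, then $z_k/\abs{z_k(0)}\to\Psi_\A(\cdot)u$ uniformly on $[0,1]$. If $\abs{z_k(0)}\to\infty$, the same holds with $\Psi_\B$.
\end{lemma}
\begin{proof}
The rescaled solutions are equi-Lipschitz, bounded, and bounded away from zero. By dominated convergence in the integral form of \eqref{eq:HS}, every uniform limit solves the linear system.
\end{proof}

In the rest of this section $N=1$. We denote by $\ZZ(H)$ the set of nontrivial periodic solutions with $\rot z=0$.

\begin{lemma}\label{lem:trunc}
If $\min I_\infty>0$, we can modify $H$ outside a disc, without changing $\ZZ(H)$, so that $H=\alpha\abs z^2/2$ for large $\abs z$, with $\alpha>0$ and $\alpha\notin2\pi\Z$.
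\end{lemma}
\begin{proof}
Take $\alpha>C$, $\alpha\notin2\pi\Z$. Let $\lambda$ be smooth and nondecreasing, with $\lambda=0$ on $[0,R_1]$ and $\lambda=1$ near infinity. Put
\[
\widehat H=H+\lambda(\abs z)\bigl(\alpha\abs z^2/2-H\bigr).
\]
Then $\langle D_z\widehat H,z\rangle\geq\langle D_zH,z\rangle$. Hence, for both systems, the clockwise angle $\theta$ of a solution lying in $\{\abs z\geq R_0\}$ satisfies
\[
\dot\theta\geq\langle\B(t)z,z\rangle/\abs z^2-\varepsilon(R_0),\qquad\text{where }\varepsilon(R_0)\to0\text{ as }R_0\to\infty .
\]
We compare with the scalar Lipschitz equation for the angle of the linear system. By Lemma \ref{lem:linear}(i), such a solution has $\rot z>0$ if $R_0$ is large. Now take $R_1>e^CR_0$. A periodic solution of either system which reaches $\abs z\geq R_1$ stays in $\abs z\geq R_0$, because it cannot cross the unmodified annulus within one period. So it does not have rotation zero.
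\end{proof}

For $0<\delta\leq1$, a \emph{$\delta$-approximation} of $H$ is a Hamiltonian $\widetilde H$ which is smooth for $z\neq0$, satisfies (H), (H$_0$), (H$_\infty$) with the same $\A,\B$, and has $\abs{D_z\widetilde H-D_zH}\leq\delta\abs z$. Its flow is area preserving and fixes the origin.

\begin{lemma}\label{lem:smooth}
For all $\delta\in(0,1]$ and $r>0$ there is a $\delta$-approximation $\widetilde H$ such that each element of $\ZZ(\widetilde H)$ is at uniform distance less than $r$ from an element of $\ZZ(H)$. If $H$ is smooth outside a disc, we can take $\widetilde H=H$ outside any larger disc.
\end{lemma}
\begin{proof}
For $k\in\Z$ let $E_k=\{2^ke^{-C-1}\leq\abs z\leq2^{k+1}e^{C+1}\}$. By \eqref{eq:gron} and Ascoli's Theorem there is $\delta_k\in(0,\delta]$ with the following property. If $\abs{D_z\widetilde H-D_zH}\leq\delta_k\abs z$ on $E_k$, the conclusion holds for the elements of $\ZZ(\widetilde H)$ with $2^k\leq\abs{z(0)}\leq2^{k+1}$. We may assume $\delta_k\to0$ as $\abs k\to\infty$. The family $(E_k)$ is locally finite in $\R^2\setminus\{0\}$. Hence mollification and a partition of unity give an $\widetilde H$ satisfying all these inequalities.
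\end{proof}

The following is a form of the degree computation in \cite{GM,Gi}.

\begin{lemma}\label{lem:deg}
Let $H$ be smooth for $z\neq0$, with time-one map $\varphi$. Suppose that each of $I_0,I_\infty$ either equals $\{0\}$ or does not contain $0$. For $*\in\{0,\infty\}$ put $w_*=-1$ in the first case and $w_*=1$ in the second. Then $\{z(0):z\in\ZZ(H)\}$ is a compact isolated set of fixed points of $\varphi$, with index $w_\infty-w_0$.
\end{lemma}
\begin{proof}
Identify $\R^2$ with $\mathbb C$. For $z\neq0$ write $\varphi(z)=ze^{G(z)}$, where $-\operatorname{Im}G(z)/2\pi$ is the rotation of the solution starting at $z$. The set in question is the zero set of $V(z)=zG(z)$.

Where $\abs{\operatorname{Im}G}<\pi$, the homotopy $z(e^{sG}-1)/s$, $0\leq s\leq1$, joins $V$ to $\varphi-\Id$ without changing the zeros. So the index is the degree of $V$ on a large annulus.

Apply Lemmata \ref{lem:linear} and \ref{lem:blow} on small and on large circles. If $0\notin I_*$, then $\operatorname{Im}G\neq0$ there, and $V$ has winding number $1$. If $I_*=\{0\}$, the homotopy shows that $V$ has the winding number of $\varphi-\Id$. This is the sign of $\det(\Psi(1)-\Id)$ for the corresponding linear system, namely $-1$.
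\end{proof}

\section{Main result in the plane}\label{sec:main}

We use three known theorems. The first needs no uniqueness assumption.

\begin{theorem}[Fonda and Ure\~na \cite{FU}]\label{th:FU}
Let $N=1$, let $H$ satisfy \textup{(H)}, and let $0<r_1<r_2$. Suppose that every solution with $\abs{z(0)}=r_1$ has $\rot z<0$, and every solution with $\abs{z(0)}=r_2$ has $\rot z>0$. Then $\ZZ(H)$ has at least two elements.
\end{theorem}

\begin{theorem}[Margheri, Rebelo and Zanolin \cite{MRZ}; see also \cite{DR}]\label{th:MRZ}
Let $(\theta,\rho)\mapsto(\theta+g_1(\theta,\rho),g_2(\theta,\rho))$ be an area-preserving homeomorphism of $\R\times[0,\bar\rho]$ which preserves both boundary lines, with $g_1,g_2$ $2\pi$-periodic in $\theta$. If $g_1(\cdot,\bar\rho)>0$ everywhere and $g_1(\bar\theta,0)<0$ for some $\bar\theta$, then there is an interior fixed point.
\end{theorem}

Two fixed points of a map $\Phi$ belong to the same \emph{Nielsen class} if some path $\omega$ joining them is homotopic to $\Phi\circ\omega$ with fixed endpoints.

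\begin{theorem}[Jiang and Guo \cite{JG}; see also \cite{Ji}]\label{th:JG}
For a homeomorphism of a compact connected surface with negative Euler characteristic, possibly with boundary, every Nielsen class has fixed point index at most $1$.
\end{theorem}

We prove the lower bound of Theorem A in a form which also gives the rotation of each solution. By (I3) we may assume that $I_0$ lies to the left of $I_\infty$.

\begin{theorem}\label{th:main}
Let $N=1$, assume \textup{(H), (H$_0$), (H$_\infty$)}, and let $a:=\max I_0<b:=\min I_\infty$. For $M\in\Z$, the number of periodic solutions of \eqref{eq:HS} with $\rot z=M$ is at least
\begin{enumerate}[label=\textup{(\alph*)}]
\item two, if $a<2M<b$;
\item one, if $2M=b$ and $\nu_\infty=0$;
\item one, if $2M=a$;
\item two, if $2M=a$ and $\nu_0=0$.
\end{enumerate}
In particular there are at least $\mu$ nontrivial periodic solutions.
\end{theorem}

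\begin{proof}
Count $2$ for each even integer strictly between $a$ and $b$, and $1$ for each of $a,b$ that is even. The total is $b-a=d$. So (a)--(d) give $d+\epsilon_0-\epsilon_\infty$ solutions. By (I3) it suffices to prove (a)--(d) for $M=0$.

Part (a) follows from Lemmata \ref{lem:linear}(i) and \ref{lem:blow} and Theorem \ref{th:FU}.

For (b), if $\ZZ(H)$ were empty, Lemma \ref{lem:smooth} would give an approximation with $\ZZ(\widetilde H)$ empty. But Lemma \ref{lem:deg} gives the index $-2$.

For (c) and (d) we first apply Lemma \ref{lem:trunc}. We fix a disc $D=\{\abs z\leq R\}$ such that $H$ and all the approximations used equal $\alpha\abs z^2/2$ near $\partial D$ and outside $D$. Then $D$ is invariant and contains $\ZZ(H)$ in its interior.

To prove (c), suppose that $\ZZ(H)$ is empty and take an approximation with $\ZZ(\widetilde H)$ empty. Use the clockwise angle $\theta$ and $\rho=\abs z^2/2$ as coordinates. The flow gives an area-preserving lift of the time-one map to $\R\times(0,R^2/2]$. By Lemma \ref{lem:blow} the lift extends to a homeomorphism of the closed strip, acting on $\rho=0$ as the linear system acts on angles. By Lemma \ref{lem:linear}(iii), Theorem \ref{th:MRZ} applies. It gives an element of $\ZZ(\widetilde H)$, a contradiction.

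\medbreak
It remains to prove (d). By (c) we may suppose, for a contradiction, that $\ZZ(H)=\{\gamma\}$. We shall show that the solutions of an approximating system near $\gamma$ form a Nielsen class of index $2$ on a suitably punctured disc.

\emph{Step 1: choice of the approximation.} Since $\A$ is nonresonant, Lemma \ref{lem:blow} gives $\kappa,\delta,r_0>0$, with $4r_0<\min\abs\gamma$, such that the time-one map $\varphi$ of every $\delta$-approximation satisfies
\begin{equation}\label{eq:free}
\abs{\varphi(z)-z}>\kappa\abs z\qquad\text{for }0<\abs z\leq2r_0 .
\end{equation}
Let $\Sigma=\{z:\abs{\log(\abs z/r_0)}<1/m\}$. We choose $m\geq9$ so large that two points of $\Sigma$ whose arguments differ by at most $8\pi/m$ are at distance less than $\kappa r_0/2$. Cut $\Sigma$ along $m$ rays into congruent open sectors $S_1,\dots,S_m$, in cyclic order, and let $s$ be their common area.

The number $v=2(C+1)R$ bounds the relative speed of $\gamma$ and any solution of an approximation in $D$. Choose first an integer $k_*$, and then $r\in(0,r_0)$, such that
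\begin{equation}\label{eq:area}
\frac{\area D}{k_*+1}<\frac s2,\qquad \Bigl(\frac{k_*}r+1\Bigr)\pi(1+v)^2r^2<\frac s2 .
\end{equation}
We also require that the open discs $\Delta_t$ with centre $\gamma(t)$ and radius $r$ lie in $D$.

Now fix a $\delta$-approximation $\widetilde H$ given by Lemma \ref{lem:smooth} for this $r$. Let $\varphi$ be its time-one map and $Z=\{z(0):z\in\ZZ(\widetilde H)\}$. The solutions starting in $Z$ lie in $\Delta_t$ at each time $t$. By Lemma \ref{lem:deg}, $Z$ has index $2$.

\emph{Step 2: returning orbits which avoid $\gamma$.} Let $E$ be the set of points of $S_j$ which do not return to $S_j$ within $k_*$ iterations. The sets $E,\varphi(E),\dots,\varphi^{k_*}(E)$ are disjoint, so $\area E<s/2$.

Next consider a solution in $D$ which meets $\overline{\Delta_t}$ at some time $t\in[0,k_*]$. At one of the times $0,r,2r,\dots$ not exceeding $k_*$, it is within $(1+v)r$ of $\gamma$. By \eqref{eq:area} and area preservation, the initial points of such solutions fill an area less than $s/2$.

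Hence a set of positive area of points $u_j\in S_j$ has the following two properties: the first return $u_j'=\varphi^{k_j}(u_j)\in S_j$ occurs at a time $k_j\leq k_*$, and the solution from $u_j$ avoids $\overline{\Delta_t}$ for $0\leq t\leq k_*$. Choose $u_1,\dots,u_m$ in turn, so that the $m$ orbit segments $\{\varphi^l(u_j):0\leq l\leq k_j\}$ are pairwise disjoint. Put
\[
P=\{\varphi^l(u_j):1\leq j\leq m,\ 0\leq l<k_j\}.
\]
By \eqref{eq:free}, $P$ contains no fixed point of $\varphi$.

\emph{Step 3: two ways of closing the orbits.} Take a smooth isotopy, compactly supported in $\bigcup S_j$, which carries each $u_j'$ to $u_j$ and leaves $P\setminus\{u_1,\dots,u_m\}$ fixed. Call its final map $h_1$.

Take also a smooth closed curve in $\Sigma$ which is a graph over the angle, passes through $u_1,\dots,u_m$, and contains no other point of $P$. Slide the curve along itself so that each $u_j$ moves to $u_{j+1}$, with $u_{m+1}=u_1$. Extend this motion to an isotopy supported in a thin neighbourhood of the curve, and call its final map $h_2$. We can arrange that $h_2$ changes arguments by less than $6\pi/m$.

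Both maps
\[
\Phi_1=h_1\circ\varphi,\qquad\Phi_2=h_2\circ h_1\circ\varphi
\]
leave $P$ invariant. The maps $h_1$ and $h_2\circ h_1$ are supported in $\Sigma$ and move points by less than $\kappa r_0/2$. So, by \eqref{eq:free}, $\Phi_1$ and $\Phi_2$ have the same fixed points as $\varphi$, and agree with $\varphi$ near them.

For $k=1,2$ let $\Phi_{k,t}$ be the isotopy from the identity to $\Phi_k$ made of the flow followed by the isotopies above, reparametrized on $[0,1]$. We reparametrize $\Delta_t$ in the same way, keeping it still after the flow has ended. The points $\Phi_{k,t}(p)$, $p\in P\cup\{0\}$, never enter $\Delta_t$.

For a fixed point $q$ of $\varphi$, let $L_k(q)$ be the winding number of the loop
\[
t\mapsto\prod_{p\in P}\bigl(\Phi_{k,t}(q)-\Phi_{k,t}(p)\bigr)\in\mathbb C\setminus\{0\}.
\]
Since $\Delta_t$ is convex, $L_k$ takes a single value $L_k(Z)$ on $Z$. During the isotopy to $h_2$, the points $u_j$ together travel exactly once around a curve which encloses $0$ and no point of $Z$. Therefore
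\[
L_2(0)=L_1(0)\pm1,\qquad L_2(Z)=L_1(Z).
\]
So $L_k(0)\neq L_k(Z)$ for at least one $k$. We fix this $k$ and drop it from the notation.

\emph{Step 4: $Z$ is a Nielsen class.} Let $X$ be obtained from $D$ by replacing each point of $P\cup\{0\}$ with its circle of directions. This is a compact surface with Euler characteristic $-\#P<0$. The map $\Phi$ extends to a homeomorphism of $X$, by smoothness at $P$ and by Lemma \ref{lem:blow} at $0$. Its fixed points are those of $\varphi$ in $D\setminus\{0\}$, and possibly some points of the circle over $0$.

Let $q,q'\in Z$, and let $\omega_t\subset\Delta_t$ be the segment from $\Phi_t(q)$ to $\Phi_t(q')$. The paths $\Phi\circ\Phi_t^{-1}\circ\omega_t$ join $q$ to $q'$, avoid $P\cup\{0\}$, and deform $\Phi\circ\omega_0$ into $\omega_0$. So $Z$ lies in one Nielsen class.

To see that this class contains nothing else, consider the circle-valued functions
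\[
\beta_1(t,z)=\arg\Phi_t(z),\qquad\beta_2(t,z)=\arg\prod_{p\in P}\bigl(\Phi_t(z)-\Phi_t(p)\bigr).
\]
They extend continuously to $[0,1]\times X$ and satisfy $\beta_l(1,z)=\beta_l(0,\Phi(z))$. If $\omega$ is homotopic to $\Phi\circ\omega$ with fixed endpoints, then $\beta_l(0,\omega(\cdot))$ and $\beta_l(1,\omega(\cdot))$ have the same increment. Hence the degree of the loop $\beta_l(\cdot,q)$ depends only on the Nielsen class of the fixed point $q$.

At a fixed point in $D\setminus\{0\}$, the degree of $\beta_1$ is minus the rotation, so it vanishes exactly on $Z$. At a fixed point on the circle over $0$, the degree of $\beta_2$ is $L(0)\neq L(Z)$. Thus $Z$ is a Nielsen class. Its index is $2$, which contradicts Theorem \ref{th:JG}.
\end{proof}

\subsection*{Sharpness of the bound}

We first describe some autonomous examples, in any dimension. If $f$ is smooth and its Hessian has norm at most $L<2\pi$, the only periodic solutions of $\dot z=JDf(z)$ are the equilibria \cite{Yo}. So, when $f$ has bounded Hessian and $\varepsilon>0$ is small, the periodic solutions for $(\varepsilon f)^{[M]}$ correspond to the critical points of $f$. The index data are given by (I2) and (I3). We call this system \emph{$f$ in the frame $M$}.

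For $p,q\in\{0,1\}$ fix a smooth function $u_{pq}$ on $\R$, with $u_{11}(s)=s^2/2$, such that
\[
0\leq u_{pq}\leq u_{11},\qquad s\,u_{pq}'(s)>0\ \text{ for }s\neq0,\qquad u_{pq}''(0)=p,
\]
and such that $u_{pq}'(s)-qs$ and $u_{pq}''$ are bounded. A \emph{model} is a function $\sum_j\pm u_{p_jq_j}(z_j)$ in some frame, where the $z_j$ are the real coordinates. A model has no nontrivial periodic solution. Every admissible pair occurs for some model at zero, and for some model at infinity.

\begin{lemma}\label{lem:F}
Let $l\geq1$ and $g_0'(x)=x(x-1)^2/(1+x^2)$. The function
\[
F_l(x,w)=g_0(x)-\abs w^2+\bigl(1+\tanh(1-x)\bigr)^2\frac{\abs w^2}{1+\abs w^2},\qquad(x,w)\in\R\times\R^l,
\]
has exactly two critical points: a nondegenerate minimum at the origin, and $(1,0)$. Its Hessian and $DF_l-(x,-2w)$ are bounded.
\end{lemma}
\begin{proof}
Everything is immediate except the absence of critical points with $w\neq0$. Put $\tau=\tanh(1-x)$. At such a point, $D_wF_l=0$ gives $\abs w^2=\tau$, so $x<1$ and
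\[
\partial_xF_l=g_0'(x)-2\tau(1-\tau^2).
\]
This is negative for $x\leq0$. It is also negative for $0<x<1$, since there $g_0'\leq(1-x)/2$, $\tau\geq\frac34(1-x)$ and $1-\tau^2>\frac25$.
\end{proof}

The next proposition completes the proof of Theorem A.

\begin{prop}
For $N=1$ and all admissible index data, there is a smooth Hamiltonian with exactly $\mu$ nontrivial periodic solutions.
\end{prop}
\begin{proof}
We assemble the system from concentric blocks. The function
\[
U_c(x,y)=\tfrac14(x^2+y^2)^2-\tfrac32(x^2+y^2)+cx,\qquad c>0,
\]
has the critical points $(x,0)$ with $x^3-3x+c=0$. For $c=1$ there are three, one of them a nondegenerate maximum. For $c=2$ there are two, and the Hessian at $(1,0)$ is $\diag(0,-2)$.

Let $\psi$ be smooth, with $\psi(y)=0$ near $0$ and $\psi(y)=1$ for $\abs y\geq1/2$. Let $u'(y)=y(y^2-1)/(y^2+1)$ and
\[
U(x,y)=u(y)+\eta\bigl(3\psi(y)\tanh x-\tanh^2x\bigr).
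\]
For small $\eta>0$, $\partial_yU$ vanishes only for $y\in\{0,\pm1\}$, and $\partial_xU>0$ for $y=\pm1$. So the only critical point of $U$ is a nondegenerate maximum at the origin.

The blocks are listed below. The third column gives the Hessian at zero for inner blocks, and the matrix at infinity for outer ones. The last column counts the nonzero critical points.
\begin{center}
\begin{tabular}{lllc}
inner&$\pm(u_{p1}(x)+u_{p'1}(y))$&$\pm\diag(p,p')$&0\\
inner&$U_2$ centred at $(1,0)$&$\diag(0,-2)$&1\\
inner&$x^4/4-x^2/2+y^2/2$&$\diag(-1,1)$&2\\[2pt]
middle&$U_1$ centred at its maximum&&2\\[2pt]
outer&$\pm(u_{1q}(x)+u_{1q'}(y))$&$\pm\diag(q,q')$&0\\
outer&$U$&$\diag(0,1)$&0\\
outer&$-F_1$&$\diag(-1,2)$&1
\end{tabular}
\end{center}

The radial derivative of an inner or middle block $f$ has constant sign for large $\abs z$. If it is positive, replace $f$ by $(1-\lambda)f+\lambda(\abs z^2/2+c)$, where $\lambda(\abs z)$ increases from $0$ to $1$ in that region. For large $c$ the radial derivative stays positive, so no critical point appears. The negative case is symmetric. In the same way we make the middle and outer blocks equal to $\pm\abs z^2/2$ plus a constant near the origin. All blocks now have bounded Hessian. In the frame $M$, each modified end is a rigid rotation with speed $2\pi M\pm\varepsilon$ and index $2M\pm1$.

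Two consecutive blocks can be joined when their adjacent ends have the same index. Indeed, rescale the second by $H\mapsto s^2H(t,z/s)$ with $s$ large. Then connect the two, up to an additive constant, by a radial Hamiltonian whose angular speed stays strictly between two consecutive multiples of $2\pi$. The connecting annulus is invariant and contains no periodic solution.

Let $a=\max I_0<b=\min I_\infty$. We use the following blocks.
\begin{itemize}
\item If $a$ is odd, the first inner block with sign $+$, in the frame $(a-1)/2$. If $a$ is even, the second or third one in the frame $a/2$, according to whether $\nu_0=1$ or $\nu_0=0$.
\item A middle block in each frame $M$ with $a<2M<b$.
\item If $b$ is odd, the first outer block with sign $-$, in the frame $(b+1)/2$. If $b$ is even, the second or third one in the frame $b/2$, according to whether $\nu_\infty=1$ or $\nu_\infty=0$.
\end{itemize}
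The resulting system has exactly the solutions listed in Theorem \ref{th:main}. The case of $I_\infty$ to the left of $I_0$ follows by (I3).

Finally let $d=0$. If $I_0\cap I_\infty$ contains an even integer $2M$, use $u_{pq}(x)-u_{p'q'}(y)$ in the frame $M$. Otherwise it contains an odd integer $k$, which is an endpoint of both intervals. Join an inner and an outer block of the first kind along a rigid rotation of index $k$.
\end{proof}

\section{Systems in higher dimension}\label{sec:high}

In this section $N\geq2$, and we prove Theorem B.

\subsection*{Lower bounds}

Let $H$ be $C^2$ with bounded $D_{zz}H$. Suppose that $\nu_\infty=0$ and that there are finitely many periodic solutions. The saddle point reduction \cite{AZ,CZ,Ch,Lo} identifies these solutions with the critical points of a $C^2$ function on a Euclidean space. The critical point corresponding to a solution $z$ has nullity $\nu(z)$ and, up to a fixed shift, Morse index $i(z)$. Here $(i(z),\nu(z))$ is the index pair of the linearization along $z$.

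Let $P_z(s)$ be the Poincar\'e polynomial of the critical groups of $z$ over a field, with the same shift. The Morse relations read
\begin{equation}\label{eq:morse}
\sum_zP_z(s)=s^{i_\infty}+(1+s)\Pi(s),
\end{equation}
where $\Pi$ is a Laurent polynomial with nonnegative integer coefficients. By the shifting theorem \cite[Corollary 8.4]{MW}, either $P_z$ is one of the monomials $s^{i(z)}$, $s^{i(z)+\nu(z)}$, or all its exponents lie strictly between $i(z)$ and $i(z)+\nu(z)$.

If the trivial solution is the only one, it follows that $i_\infty\in I_0$.

Suppose next that $\nu_0=0$, that $i_0\neq i_\infty$, and that $z$ is the only nontrivial solution. By \eqref{eq:morse}, $P_z$ contains $s^{i_\infty}$ and $s^j$ for some $j\in\{i_0-1,i_0+1\}$, and $P_z(1)=2\Pi(1)\geq2$. So $i_\infty$ and $j$ lie strictly between $i(z)$ and $i(z)+\nu(z)$. Therefore
\[
\abs{i_\infty-i_0}\leq\nu(z)-1\leq2N-1 .
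\]
If $\abs{i_\infty-i_0}=2N-1$, then $\nu(z)=2N$ and $i_0\in\{i(z),i(z)+2N\}$. Admissibility then gives $i_0\equiv N\pmod2$. This proves the lower bounds in (ii).

For (i), let $\nu_0=\nu_\infty=0$ and $i_0\neq i_\infty$. Use radial cut-offs to replace $H$ by its quadratic parts for $\abs z\leq1/k$ and for $\abs z\geq k$, and then mollify. This gives smooth Hamiltonians $H_k$ as in Lemma \ref{lem:blow}, with bounded Hessians and the same index data. Each has a nontrivial periodic solution $z_k$. By Lemma \ref{lem:blow} and nonresonance, $\abs{z_k(0)}$ stays away from $0$ and $\infty$. A subsequence converges to a nontrivial periodic solution of \eqref{eq:HS}.

\subsection*{Examples with a small twist}

If $\nu_\infty=0$ and $i_\infty\in I_0$, take a model with all $q_j=1$ and with the pair $(i_0,\nu_0)$ at zero. The signs of the $\nu_0$ terms with $p_j=0$ are free, and we choose them to obtain $i_\infty$. There is no nontrivial periodic solution.

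Let $\nu_0=\nu_\infty=0$ and $l=i_\infty-i_0>0$; the case $l<0$ follows by (I3). Choose $M$ with $p:=i_0-2M+N\in\{0,1\}$. Suppose that $l\leq2N-2$, or that $l=2N-1$ and $i_0\equiv N\pmod2$. Then $l+1+p\leq2N$. So we can add to $-F_l$ a nondegenerate quadratic form with $p$ positive squares in the remaining $2N-l-1$ variables. In the frame $M$, the sum has the given index data and exactly one nontrivial periodic solution.

\subsection*{Examples with an arbitrary twist}

Write $z=(x,y,w)\in\R\times\R\times\R^{2N-2}$. We shall treat $x$ as a parameter in a system for $w$. The closing condition in the $(x,y)$-plane is then one more scalar equation, and we arrange that no nontrivial periodic $w$ satisfies it.

Let $K(t,x,w)$ be periodic in $t$, and let $e(y)=-u_{pq}(y)$. Take a smooth nondecreasing function $\tau\colon[0,\frac12]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $\frac12$. Define the periodic Hamiltonian
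\begin{equation}\label{eq:susp}
H(t,z)=\begin{cases}\tau'(t)\,K(\tau(t),x,w)&\text{for }0\leq t\leq\frac12,\\ \tau'(t-\frac12)\,e(y)&\text{for }\frac12\leq t\leq1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:susp}
The periodic solutions for \eqref{eq:susp} correspond bijectively to the pairs $(x,w(\cdot))$ such that $w$ is a periodic solution of $\dot w=JD_wK(t,x,w)$ and
\[
S(x,w):=\int_0^1\partial_xK(t,x,w(t))\,dt=0 .
\]
\end{lemma}
\begin{proof}
In the first half period $x$ is constant, $w$ follows its equation for one period, and $y$ changes by $-S$. In the second half period $y$ and $w$ are constant, and $x$ changes by $e'(y)$. Since $e'$ vanishes only at $0$, the solution closes up exactly when $y(0)=0$, $w$ is periodic and $S=0$.
\end{proof}

In our examples $K=g(x)+W(t,x,w)$, where $W$ and its gradient vanish for $w=0$. So $S(x,0)=g'(x)$, and each zero of $g'$ gives a periodic solution. It will remain to exclude $w\not\equiv0$.

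The linearizations at zero and at infinity will split into an $(x,y)$-part and a $w$-part. The $(x,y)$-part consists of two consecutive shears, whose coefficients come from $g$ and $e$. We take both coefficients nonpositive. The nullity of this part is the number of coefficients that vanish. Shrinking the coefficients and then averaging in time preserves the nullity, so the index is $-1$ by (I1) and (I2).

Given the index data, we assign to the two parts, for $*\in\{0,\infty\}$, the pairs
\[
(-1,\nu_*')\quad\text{and}\quad(i_*+1,\nu_*-\nu_*'),\qquad\text{where }\nu_*'=\min\{\nu_*,2\}.
\]
The second pair is admissible in $\R^{2N-2}$. The coefficient of $g$ will vanish exactly when $\nu_*\geq1$. We choose $p,q$ so that the coefficient of $e$ vanishes exactly when $\nu_*\geq2$.

Let $W^\flat(t,w)$ be a model with the assigned pair at zero. Let $W^\infty(t,w)$ be a model with the assigned pair at infinity, chosen quadratic if $\nu_\infty=0$. Finally fix a smooth function $\chi$, with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$, and $\chi'<0$ on $(1,2)$.

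\begin{prop}\label{prop:smooth}
For all admissible index data there is a smooth Hamiltonian with bounded Hessian whose number of nontrivial periodic solutions is
\begin{itemize}
\item zero, if $\nu_\infty\neq0$;
\item one, if $\nu_\infty=0$ and $\nu_0\neq0$;
\item two, both nondegenerate, if $\nu_\infty=\nu_0=0$.
\end{itemize}
\end{prop}
\begin{proof}
Put $W^0=\chi(\abs w)W^\flat+(1-\chi(\abs w))W^\infty$. Models have no nontrivial periodic solutions, so those of $W^0$ must meet $\{1\leq\abs w\leq2\}$. By \eqref{eq:gron} they all lie in a compact set $\Gamma\not\ni0$. Take a smooth $\psi\geq0$, with compact support in $\R^{2N-2}\setminus\{0\}$, equal to $1$ on an open neighbourhood $\Omega$ of $\Gamma$.

There is $\eta>0$ such that, for $\abs c\leq\eta$, all nontrivial periodic solutions of $W^0+c\psi$ lie in $\Omega$, and $W^\infty+c\psi$ has none. Indeed, any such solution meets the support of $\psi$. So, as $c\to0$, a subsequence converges to a nontrivial periodic solution of the unperturbed system.

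If $\nu_\infty\neq0$, take
\[
K=g(x)+W^0(t,w)+\eta\,\psi(w)\tanh x,\qquad g(x)=-\tfrac\eta8\tanh^kx,
\]
with $k=2$ if $\nu_0=0$ and $k=4$ otherwise. Every periodic $w\not\equiv0$ lies in $\Omega$, so $S=g'(x)+\eta\sech^2x>0$. The only zero of $g'$ is $0$.

If $\nu_\infty=0$, take
\[
K=g(x)+W^\infty+\chi(x-1)\,(W^0-W^\infty)+\eta\,\psi(w)\tanh x .
\]
We choose a smooth $g$ with $g'(x)=-x$ for large $\abs x$, and with
\[
g'>-\eta\sech^2x\ \text{ on }(-\infty,2],\qquad g'>\sup\abs{\chi'}\cdot\sup\abs{W^0-W^\infty}\ \text{ on }[2,3].
\]
If $\nu_0=0$, we let $g'$ have exactly the three simple zeros $0,1,4$, being negative and small on $(0,1)$. If $\nu_0\neq0$, we let it have only a double zero at $0$ and a simple zero at $4$.

For $x\geq3$ there is no periodic $w\not\equiv0$. For $x\leq3$ every such $w$ has $S>0$, by the two inequalities. So the periodic solutions correspond to the zeros of $g'$. When $\nu_0=0$, the linearizations at $x=1$ and $x=4$ split into nonresonant parts, so these two solutions are nondegenerate.

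In all cases $K=g+W^0$ near the origin, and $K-g-W^\infty$ has bounded gradient and Hessian. Hence the index data are the prescribed ones.
\end{proof}

Together with the examples with a small twist, this proves (ii) and (iii). It also proves (i) when $\nu_\infty\neq0$ or $i_\infty\in I_0$. The remaining cases of (i) are the following.

\begin{prop}
Let $\nu_\infty=0$ and $i_\infty\notin I_0$. There is a Hamiltonian with the given index data and with $D_zH$ uniformly Lipschitz in $z$, which has exactly one nontrivial periodic solution if $\nu_0=0$, and none if $\nu_0\neq0$.
\end{prop}
\begin{proof}
By (I3) we may assume $i_\infty>i_0+\nu_0$. Take $W^\flat$ with all $q_j=1$, and replace each term $\pm u_{01}$ in it by $u_{11}$. This gives a nonresonant quadratic Hamiltonian $Q^+\geq W^\flat$, with index $i_0+1+\nu_0-\nu_0'<i_\infty+1$. By (I4) there is a smooth nonresonant quadratic Hamiltonian $Q$, with index $i_\infty+1$, such that
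\[
Y:=Q-W^\flat>0\qquad\text{for }w\neq0 .
\]

Let $\ell(x)=\tanh(1-x)$. For $w\neq0$ define the smooth functions
\[
\sigma_1=\begin{cases}\chi(\abs w/\ell(x))&\text{if }x<1,\\0&\text{if }x\geq1,\end{cases}
\qquad
\sigma_2=\begin{cases}1&\text{if }x\leq0,\\1-\chi(\abs w/x^2)&\text{if }x>0.\end{cases}
\]
Put $\sigma=\sigma_1$ if $\nu_0=0$, and $\sigma=\sigma_1\sigma_2$ if $\nu_0\neq0$. Then $\partial_x\sigma<0$ where $0<\sigma<1$, and $D\sigma=0$ elsewhere. We take
\[
K=g(x)+Q-\sigma Y,
\]
with $\sigma Y=0$ for $w=0$, and with $g$ to be chosen.

\emph{Regularity and linearizations.} For $k=0,1,2$, the derivatives in $(x,w)$ satisfy $\abs{D^k\sigma}\leq c\abs w^{-k}$ and $\abs{D^kY}\leq c\abs w^{2-k}$. So the gradient of $\sigma Y$ is Lipschitz and of size $O(\abs w)$. It is also bounded, because $\sigma=0$ for $\abs w\geq2$. Hence the $w$-part at infinity is $Q$.

Near the origin $K=g+W^\flat$ if $\nu_0=0$. If $\nu_0\neq0$, there is the additional term $(1-\sigma_2)Y$. It is supported in $\{\abs w\leq2x^2\}$, so its gradient is $O(x^2)$ and it does not affect the linearization.

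\emph{Periodic solutions.} A periodic solution $w\not\equiv0$ for $K(\cdot,x,\cdot)$ must meet $\{0<\sigma<1\}$. Otherwise it would be a solution for $Q$ or for $W^\flat$. Hence $x<1$, and
\[
S(x,w)=g'(x)+S_0(x,w),\qquad S_0(x,w):=-\int_0^1Y\,\partial_x\sigma\,dt>0 .
\]
Let $x$ range over a compact subset of $(0,1)$. The pairs $(x,w)$ under consideration then form a compact set, by \eqref{eq:gron} and Ascoli's Theorem, so $S_0$ has a positive lower bound on them. If $\nu_0=0$, the same holds over compact subsets of $[0,1)$. If $\nu_0\neq0$, there are no such pairs for $x$ near $1$, because $\sigma\equiv0$ there.

We can therefore choose a smooth $g$ with the following properties:
\begin{itemize}
\item $g'(x)=-x$ for large $\abs x$, and $g'>0$ on $(-\infty,0)$;
\item $g'<0$ on $(0,1)\cup(1,\infty)$, and $g'(x)>-S_0(x,w)$ for all the pairs with $0<x<1$;
\item if $\nu_0=0$, then $g''(0)<0$ and $g'(1)=0$;
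\item if $\nu_0\neq0$, then $g''(0)=0$ and $g'(1)<0$.
\end{itemize}
Then $S>0$ for every periodic $w\not\equiv0$. By Lemma \ref{lem:susp} the periodic solutions correspond to the zeros of $g'$. These are $0$ and $1$ if $\nu_0=0$, and only $0$ if $\nu_0\neq0$.
\end{proof}

This completes the proof of Theorem B.

\end{document}
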